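\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\K}{{\mathbf K}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{\mathcal{M}^{+}}
\newcommand{\bb}{\mathfrak{b}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks

\begin{document}
\title[Pointwise estimates for sublinear equations]
{An elementary proof of global pointwise estimates for sublinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Verbitsky's theorem on bilateral
pointwise estimates, existence and uniqueness for the equation
\[ u=\mathbf{G}(u^q d\sigma)+\mathbf{G}\mu \quad \textrm{in} \,\, \Omega, \]
where $0<q<1$, $\sigma$ and $\mu$ are nonnegative Radon measures, and the
kernel of $\mathbf{G}$ is quasi-metric. Both nonlinear terms in the lower
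estimate come from Kolmogorov's inequality. The upper estimate and the
existence of solutions come from one inequality for truncated potentials.
The proof uses no capacities, equilibrium measures, covering lemmas, or
auxiliary solutions on balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is a second countable locally compact Hausdorff space,
and $\M(\Omega)$ is the cone of nonnegative Radon measures on it. A
\textit{kernel} is a lower semicontinuous function
$G\colon\Omega\times\Omega\to(0,+\infty]$. For a nonnegative Borel measure
$\nu$, we write $\Vert\nu\Vert=\nu(\Omega)$, denote by $\nu_E$ its
restriction to a Borel set $E$, and put
\[
\G\nu(x)=\int_\Omega G(x,y)\,d\nu(y),\qquad x\in\Omega.
\]

Given $0<q<1$ and $\mu,\sigma\in\M(\Omega)$ with $\sigma\neq0$, we are
concerned with the equation
\begin{equation}\label{eq}
u=\G(u^q d\sigma)+\G\mu \qquad d\sigma\textrm{-a.e. in } \Omega.
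\end{equation}
When $G$ is a Green function, this is the integral form of the problem
$(-\Delta)^{\frac{\alpha}{2}}u=\sigma u^q+\mu$ with zero boundary data.

Classical existence and uniqueness results for sublinear problems are due to
Krasnoselskii \cite{Kr}, Brezis and Oswald \cite{BO}, and, for bounded
solutions on $\R^n$, Brezis and Kamin \cite{BK}. Matching upper and lower
estimates on $\R^n$ were found by Cao and Verbitsky \cite{CV} for minimal
solutions, and were extended to all solutions in \cite{V1}. Verbitsky
\cite{V2} then treated the following class of kernels, which had been used for
$q>1$ in \cite{KV} and for $q=1$ in \cite{FNV}.

\smallskip
\noindent
\textbf{Definition.} A symmetric kernel $G$ is \textit{quasi-metric}, with
constant $\kappa$, if the function $d\defeq 1/G$ obeys
\begin{equation}\label{tri}
d(x,y)\le\kappa\,[d(x,z)+d(z,y)],\qquad x,y,z\in\Omega.
\end{equation}
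\smallskip

Increasing $\kappa$ if necessary, we assume that $\kappa\ge\frac12$. The
function $d$ may be positive on the diagonal, and may vanish off it. The balls
$B(x,r)\defeq\{y\in\Omega\colon d(x,y)<r\}$ are open, and exhaust $\Omega$ as
$r\to\infty$.

For a Borel set $E$, let $\varkappa(E)\in[0,+\infty]$ be the best constant in
the inequality
\begin{equation}\label{kappa}
\Vert\G\nu\Vert_{L^q(\Omega,\sigma_E)}\le\varkappa(E)\,\Vert\nu\Vert,
\qquad \nu\in\M(\Omega).
\end{equation}
The \textit{intrinsic potential} of \cite{CV}, \cite{V2} is
\[
\K\sigma(x)\defeq\int_0^\infty
\frac{[\varkappa(B(x,r))]^{\frac{q}{1-q}}}{r^2}\,dr,\qquad x\in\Omega.
\]

Let $u\colon\Omega\to[0,+\infty]$ be a Borel function. We call $u$ a
\textit{subsolution} to \eqref{eq} if
\[
u\le\G(u^qd\sigma)+\G\mu<+\infty\qquad d\sigma\textrm{-a.e.},
\]
and a \textit{nontrivial supersolution} if
\[
u>0\quad\textrm{and}\quad\G(u^qd\sigma)+\G\mu\le u<+\infty
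\qquad d\sigma\textrm{-a.e.}
\]
A function with both properties is a \textit{nontrivial solution}.

Our purpose is to give a simpler proof of the main result of \cite{V2}.

\begin{theorem}[{Verbitsky \cite[Theorem 1.1]{V2}}]\label{main}
Let $G$ be a quasi-metric kernel with constant $\kappa$, let $0<q<1$, and let
$\mu,\sigma\in\M(\Omega)$, $\sigma\ne0$. There are positive constants
$c=c(q,\kappa)$ and $C=C(q,\kappa)$ with the following properties.

{\rm (i)} Up to equality $d\sigma$-a.e., equation \eqref{eq} has at most one
nontrivial solution $u$. For $d\sigma$-a.e. $x$, it satisfies
\begin{align}
u(x)&\ge c\,\big[(\G\sigma(x))^{\frac1{1-q}}+\K\sigma(x)\big]+\G\mu(x),
\label{low}\\
u(x)&\le C\,\big[(\G\sigma(x))^{\frac1{1-q}}+\K\sigma(x)+\G\mu(x)\big].
\label{up}
\end{align}

{\rm (ii)} Every nontrivial supersolution $u$ satisfies \eqref{low} at each
point $x$ where $u(x)\ge\G(u^qd\sigma)(x)+\G\mu(x)$. Every subsolution $u$
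satisfies \eqref{up} at each point $x$ where
$u(x)\le\G(u^qd\sigma)(x)+\G\mu(x)$.

{\rm (iii)} Equation \eqref{eq} has a nontrivial solution (equivalently, a
nontrivial supersolution) if and only if the integrals
\begin{equation}\label{cond}
\begin{gathered}
\int_a^\infty\frac{\sigma(B(x_0,r))}{r^2}\,dr,\qquad
\int_a^\infty\frac{\mu(B(x_0,r))}{r^2}\,dr,\\
\int_a^\infty\frac{[\varkappa(B(x_0,r))]^{\frac q{1-q}}}{r^2}\,dr
\end{gathered}
\end{equation}
are finite for some (equivalently, for all) $x_0\in\Omega$ and $a>0$. A
nontrivial solution satisfies both \eqref{low} and \eqref{up} at each point
$x$ where $u(x)=\G(u^qd\sigma)(x)+\G\mu(x)$.
\end{theorem}

The only earlier proof known to us is the original one. It is surveyed in
\cite{V3}, and its lemmas are used in the recent work \cite{SHS} on equations
with several sublinear terms. That proof draws on three outside results:
\begin{enumerate}
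\item[(a)] the iterated inequalities and the lower estimate of Grigor'yan and
Verbitsky \cite{GV};
\item[(b)] a weak-type inequality of Quinn and Verbitsky \cite{QV} for
quotients of potentials, which rests on the Wiener capacity and Fuglede's
theory of equilibrium measures \cite{Fug};
\item[(c)] the solvability of the homogeneous equation on a ball $B$ with
$\varkappa(B)<\infty$ (\cite{G}, \cite{QV}).
\end{enumerate}
The local solutions in (c) serve to show that the sum $h$ in the brackets of
\eqref{up} satisfies $\G(h^qd\sigma)\le Ch$, and is finite $d\sigma$-a.e. when
the integrals \eqref{cond} converge \cite[Lemmas 4.3 and 4.6]{V2}.

The proof below assumes only basic integration theory. We replace (a) by one
application of Kolmogorov's inequality to the function $1/u$. In (b), an
explicit measure and Chebyshev's inequality take the place of the equilibrium
measure. Step (c) and the two lemmas on $h$ are not needed at all. The reason
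is that we estimate potentials with the truncated kernel $\min\{G,1/a\}$. For
a subsolution these are finite at \textit{every} point, so they can always be
absorbed into the left-hand side of an inequality.

\smallskip
\noindent
\textbf{Remarks.} 1. Several ideas are taken from earlier work.
Lemma \ref{wmp} is the weak maximum principle of \cite[Lemma 3.5]{QV} and
\cite[Lemma 2.1]{V2}, with a condensed form of their nearest-point argument.
Applying that principle on sublevel sets of a potential is a device of
\cite[Sec. 2]{GV}. Lemmas \ref{key} and \ref{upper} adapt the splitting and
absorption of \cite[Lemmas 4.1 and 4.2]{V2} to truncated potentials. On
$\R^n$, tails of potentials were already used to control successive
approximations in \cite[Sec. 4]{CV}. The passage from bilateral estimates to
uniqueness is unchanged from \cite{V2}, where it is credited to F.~Nazarov.

2. Our argument yields
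\[
c=\tfrac12(1-q)^{\frac1{1-q}}(8\kappa)^{-\frac q{1-q}},\qquad
C=\max\big\{(4\kappa)^{\frac q{1-q}},\,\tfrac1{1-q}\big\},
\]
and $c$, $C$ denote these numbers from now on. Note that $c\le1\le C$.

\section{Kernels and truncated potentials}\label{sec-kernels}

In the rest of the paper, $G$, $q$ and $\sigma$ are as in Theorem \ref{main},
and $\bb\defeq2\kappa\ge1$. A \textit{measure} is any nonnegative Borel
measure on $\Omega$, not necessarily locally finite. Its potential is lower
semicontinuous by Fatou's lemma. Finite measures belong to $\M(\Omega)$.

For $a>0$, we set
\begin{align*}
\G_a\nu(x)&\defeq\int_\Omega\min\{G(x,y),\tfrac1a\}\,d\nu(y)
=\int_a^\infty\frac{\nu(B(x,r))}{r^2}\,dr,\\
\K_a\sigma(x)&\defeq\int_a^\infty
\frac{[\varkappa(B(x,r))]^{\frac q{1-q}}}{r^2}\,dr.
\end{align*}
The two expressions for $\G_a\nu$ agree by the layer cake formula. As
$a\downarrow0$, these quantities increase to $\G\nu(x)$ and $\K\sigma(x)$.
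The integrals \eqref{cond} are $\G_a\sigma(x_0)$, $\G_a\mu(x_0)$ and
$\K_a\sigma(x_0)$.

\begin{lemma}\label{ball}
If $\nu$ is a measure and $y\in B(x,r)$, then
\begin{equation}\label{ball-est}
\bb^{-1}\,\G_r\nu(x)\le\G\nu(y)\le\G\nu_{B(x,\bb r)}(y)+\bb\,\G_r\nu(x).
\end{equation}
Consequently,
\begin{equation}\label{finite}
\G\nu\not\equiv+\infty\quad\Longrightarrow\quad
\G_a\nu(x)<\infty\quad\textrm{for all } x\in\Omega,\ a>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tri}, $d(y,z)\le\bb\max\{d(x,z),r\}$ for all $z$. Taking reciprocals
and integrating, we get the first inequality. If $z\notin B(x,\bb r)$, then
\[
d(x,z)\le\kappa r+\kappa\,d(y,z)\le\tfrac12 d(x,z)+\kappa\,d(y,z),
\]
so that $\max\{d(x,z),r\}=d(x,z)\le\bb\,d(y,z)$. This gives the second
inequality. Finally, if $\G\nu(y)<\infty$ and $r>\max\{a,d(x,y)\}$, then
$\G_a\nu(x)\le\frac ra\,\G_r\nu(x)\le\frac{\bb r}a\,\G\nu(y)<\infty$.
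\end{proof}

\begin{lemma}\label{wmp}
Let $\nu$ be a measure, $t>0$, and $F=\{\G\nu\le t\}$. Then
$\G\nu_F\le\bb\,t$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
We may assume $F\ne\emptyset$. Fix $x$, and let
$\delta=\inf_{y\in F}d(x,y)$. For every $r>\delta$ there is a point
$y\in F\cap B(x,r)$, and \eqref{ball-est} gives
$\G_r\nu_F(x)\le\bb\,\G\nu_F(y)\le\bb\,t$. Since
$G(x,\cdot)\le1/\delta\le+\infty$ on $F$, we have
$\G_r\nu_F(x)\uparrow\G\nu_F(x)$ as $r\downarrow\delta$.
\end{proof}

\section{Lower estimates of supersolutions}\label{sec-lower}

In this section, $u$ is a Borel function such that
\begin{equation}\label{super}
0<u<\infty\quad\textrm{and}\quad\G\omega\le u\quad d\sigma\textrm{-a.e.},
\qquad\textrm{where } d\omega\defeq u^qd\sigma.
\end{equation}
We recall Kolmogorov's inequality. If $m$ is a measure, $\phi\ge0$, and
$m(\{\phi>\lambda\})\le L/\lambda$ for a constant $L>0$ and all $\lambda>0$,
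then
\begin{equation}\label{kolm}
\int_\Omega\phi^q\,dm\le
\int_0^\infty\min\Big\{\Vert m\Vert,\frac L\lambda\Big\}\,
q\lambda^{q-1}d\lambda=\frac{L^q}{1-q}\,\Vert m\Vert^{1-q}.
\end{equation}

Its first application recovers \cite[Theorem 1.3]{GV} for our kernels, with
the same constant.

\begin{lemma}\label{lower-G}
If \eqref{super} holds, then
\[
\G\sigma(x)\le\frac{\bb^q}{1-q}\,(\G\omega(x))^{1-q}
\qquad\textrm{for all } x\in\Omega.
\]
\end{lemma}

\begin{proof}
Take $dm=G(x,\cdot)\,d\omega$ and $\phi=1/u$, so that
$\Vert m\Vert=\G\omega(x)$ and $\int\phi^q\,dm=\G\sigma(x)$. Up to a
$\sigma$-null set, $\{\phi>\lambda\}$ is contained in
$F=\{\G\omega\le1/\lambda\}$, and $m(F)=\G\omega_F(x)\le\bb/\lambda$ by
Lemma \ref{wmp}. Now apply \eqref{kolm}.
\end{proof}

The next estimate, and its reduction to a weak-type bound, come from
\cite{QV} (see also \cite[Lemma 3.2]{V2}), where the constant is $\bb$ rather
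than $4\bb$. To prove the weak-type bound directly, we borrow the classical
way of passing from a measure of finite energy to one with bounded potential:
discard the set where the potential is large.

\begin{lemma}\label{lower-K}
If \eqref{super} holds, then
\[
[\varkappa(B)]^q\le\frac{(4\bb)^q}{1-q}\,[\omega(B)]^{1-q}
\qquad\textrm{for all Borel sets } B.
\]
\end{lemma}

\begin{proof}
We may assume $\omega(B)<\infty$. Given a probability measure $\nu$ and
$\lambda>0$, set
\[
E=B\cap\{\G\nu>\lambda u\},\qquad d\rho=u^{-1}d\omega_E,\qquad
F=\{\G\rho\le2\}.
\]
The measures $\omega$, $\rho$, $\nu$ are sigma-finite and $G$ is symmetric.
Hence Tonelli's theorem, \eqref{super} and Lemma \ref{wmp} give
\begin{align*}
\omega(E\setminus F)&\le\frac12\int\G\rho\,d\omega
=\frac12\int\G\omega\,d\rho\le\frac12\int u\,d\rho=\frac12\,\omega(E),\\
\omega(E\cap F)&=\int u\,d\rho_F\le\frac1\lambda\int\G\nu\,d\rho_F
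=\frac1\lambda\int\G\rho_F\,d\nu\le\frac{2\bb}\lambda.
\end{align*}
Adding these inequalities and using $\omega(E)<\infty$, we obtain
$\omega(E)\le4\bb/\lambda$. By \eqref{kolm} with $m=\omega_B$ and
$\phi=\G\nu/u$,
\[
\int_B(\G\nu)^q\,d\sigma=\int_B\Big(\frac{\G\nu}u\Big)^q d\omega
\le\frac{(4\bb)^q}{1-q}\,[\omega(B)]^{1-q}.
\]
The supremum of the left-hand side over $\nu$ is $[\varkappa(B)]^q$.
\end{proof}

By Lemma \ref{lower-K},
$2c\,[\varkappa(B(x,r))]^{\frac q{1-q}}\le\omega(B(x,r))$. We integrate this
against $dr/r^2$ and recall Lemma \ref{lower-G}. It follows that, everywhere
in $\Omega$ and for all $a>0$,
\begin{equation}\label{lower}
2c\,(\G\sigma)^{\frac1{1-q}}\le\G\omega,\qquad
2c\,\K\sigma\le\G\omega,\qquad
2c\,\K_a\sigma\le\G_a\omega.
\end{equation}

\section{Upper estimates and existence of solutions}\label{sec-upper}

Both results of this section follow from one inequality.

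\begin{lemma}\label{key}
Let $x\in\Omega$ and $a>0$ be such that
\[
A\defeq\bb^q\,\big[\G_a\sigma(x)+(\K_a\sigma(x))^{1-q}\big]<\infty.
\]
Then, for every measure $\nu$ with $\G_a\nu(x)<\infty$,
\[
\G_a[(\G\nu)^qd\sigma](x)\le A\,(\G_a\nu(x))^q.
\]
\end{lemma}

\begin{proof}
Write $B_r=B(x,r)$ and $t=\G_a\nu(x)$. By hypothesis, $\nu(B_r)$,
$\sigma(B_r)$ and $\varkappa(B_r)$ are finite for all $r$. If $r\ge a$, then
$\G\nu\le\G\nu_{B_{\bb r}}+\bb t$ on $B_r$ by \eqref{ball-est}. Since
$s\mapsto s^q$ is subadditive, \eqref{kappa} yields
\[
\int_{B_r}(\G\nu)^q\,d\sigma\le
[\varkappa(B_r)]^q\,[\nu(B_{\bb r})]^q+(\bb t)^q\,\sigma(B_r).
\]
Integrate over $(a,\infty)$ against $dr/r^2$, and apply H\"older's inequality
to the first term:
\[
\G_a[(\G\nu)^qd\sigma](x)\le(\K_a\sigma(x))^{1-q}
\Big(\int_a^\infty\frac{\nu(B_{\bb r})}{r^2}\,dr\Big)^q
+(\bb t)^q\,\G_a\sigma(x).
\]
The last integral equals $\bb\,\G_{\bb a}\nu(x)\le\bb t$.
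\end{proof}

\begin{lemma}\label{upper}
Let $\nu$ and $\mu$ be measures such that $\G\nu\not\equiv+\infty$ and
$d\nu\le(\G\nu)^qd\sigma+d\mu$. Then, everywhere in $\Omega$,
\[
\G\nu\le C\,\big[(\G\sigma)^{\frac1{1-q}}+\K\sigma+\G\mu\big].
\]
\end{lemma}

\begin{proof}
Fix a point $x$ where the right-hand side is finite, and let $a>0$. The number
$t=\G_a\nu(x)$ is finite by \eqref{finite}. Lemma \ref{key} and Young's
inequality give
\[
t\le A\,t^q+\G\mu(x)\le q\,t+(1-q)\,A^{\frac1{1-q}}+\G\mu(x).
\]
Thus $\G_a\nu(x)\le A^{\frac1{1-q}}+\frac1{1-q}\G\mu(x)$, where, by convexity,
\[
A^{\frac1{1-q}}\le(2\bb)^{\frac q{1-q}}
\big[(\G\sigma(x))^{\frac1{1-q}}+\K\sigma(x)\big].
\]
It remains to let $a\downarrow0$.
\end{proof}

\begin{lemma}\label{exist}
Let $f\ge0$ be a Borel function. Suppose that $\G_a\sigma$, $\K_a\sigma$ and
$\G_a(f^qd\sigma)$ are finite at a point $x_0$, for some $a>0$. Then there is
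a Borel function $u>0$, finite $d\sigma$-a.e., such that
$u=\G(u^qd\sigma)+f$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Choose a ball $B=B(x_0,r)$ with $\sigma(B)>0$, and $\epsilon>0$ with
$\epsilon^{1-q}\le\sigma(B)/(\bb r)$. Define
\[
u_0=\epsilon\chi_B,\qquad u_{j+1}=\G(u_j^qd\sigma)+f,\quad j\ge0.
\]
Since $G\ge1/(\bb r)$ on $B\times B$, we have
$u_1\ge\epsilon^q\,\G\sigma_B\ge u_0$. Hence the sequence $u_j$ is
nondecreasing. By monotone convergence its limit $u$ satisfies the equation
everywhere, and $u\ge\epsilon^q\,\G\sigma_B>0$.

To see that $u$ is finite $d\sigma$-a.e., put $t_j=\G_a(u_j^qd\sigma)(x_0)$
and $D=\G_a(f^qd\sigma)(x_0)$, and let $A$ be as in Lemma \ref{key} with
$x=x_0$. We have $t_0\le\epsilon^q\,\G_a\sigma(x_0)<\infty$. As $q<1$, there
is a finite $M\ge t_0$ with $AM^q+D\le M$. If $t_j\le M$, then Lemma \ref{key}
gives $t_{j+1}\le At_j^q+D\le M$. Therefore
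\[
\int_\Omega\min\{G(x_0,y),\tfrac1a\}\,u(y)^q\,d\sigma(y)
=\lim_{j\to\infty}t_j\le M.
\]
Since $G>0$, it follows that $u<\infty$ $d\sigma$-a.e.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (ii). A nontrivial supersolution $u$ satisfies \eqref{super}.
By \eqref{lower},
\[
\G(u^qd\sigma)\ge c\,\big[(\G\sigma)^{\frac1{1-q}}+\K\sigma\big]
\quad\textrm{everywhere in }\Omega,
\]
which gives \eqref{low} at the stated points. If $u$ is a subsolution, set
$d\nu=u^qd\sigma+d\mu$. Then $u\le\G\nu<\infty$ $d\sigma$-a.e. Hence
$d\nu\le(\G\nu)^qd\sigma+d\mu$, and $\G\nu\not\equiv+\infty$ because
$\sigma\ne0$. Lemma \ref{upper} gives \eqref{up} wherever $u(x)\le\G\nu(x)$,
including the points where $\G\nu(x)=+\infty$. This proves (ii), and with it
the estimates of solutions in (i) and (iii).

Next, let $u$ and $v$ be nontrivial solutions. By \eqref{low} and \eqref{up},
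$u\le Lv$ $d\sigma$-a.e., where $L=C/c\ge1$. Then
\[
u=\G(u^qd\sigma)+\G\mu\le L^q\,\G(v^qd\sigma)+\G\mu\le L^q\,v
\qquad d\sigma\textrm{-a.e.}
\]
By induction $u\le L^{q^j}v$ for all $j$, so $u\le v$ $d\sigma$-a.e.
Exchanging $u$ and $v$ finishes the proof of (i).

It remains to verify the criterion in (iii). Suppose that the integrals
\eqref{cond} are finite for some $x_0$ and $a$. Then
$\G_a[(\G\mu)^qd\sigma](x_0)<\infty$ by Lemma \ref{key}, and
Lemma \ref{exist} with $f=\G\mu$ provides a nontrivial solution, which is in
particular a nontrivial supersolution.

Conversely, let $u$ be a nontrivial supersolution, and let
$d\omega=u^qd\sigma$. The potentials $\G\omega$ and $\G\mu$ are finite
$d\sigma$-a.e., and by \eqref{lower} so is $\G\sigma$. By \eqref{finite},
$\G_a\omega$, $\G_a\mu$ and $\G_a\sigma$ are finite everywhere, for every
$a>0$. The same is true of $\K_a\sigma$, since
$2c\,\K_a\sigma\le\G_a\omega$. Thus the integrals \eqref{cond} are finite for
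all $x_0$ and $a$.
\end{proof}

\noindent
\textbf{Remarks.} 1. The same lemmas cover the equation
$u=\G(u^qd\sigma)+f$ with a Borel function $f\ge0$
\cite[Theorem 6.1]{V2}. Write $d\omega=u^qd\sigma$ and
\[
H=(\G\sigma)^{\frac1{1-q}}+\K\sigma+\G(f^qd\sigma).
\]
A nontrivial supersolution satisfies \eqref{super} and
$d\omega\ge f^qd\sigma$, so \eqref{lower} gives $u\ge\frac{2c}3H+f$
$d\sigma$-a.e. For a subsolution we have $\G\omega\not\equiv+\infty$ and
$d\omega\le(\G\omega)^qd\sigma+f^qd\sigma$, so Lemma \ref{upper} gives
$u\le CH+f$ $d\sigma$-a.e. Uniqueness follows as above. By the lower estimate
and Lemma \ref{exist}, a nontrivial solution exists exactly when $H+f<\infty$
$d\sigma$-a.e.

\smallskip
2. Suppose that, instead of $G$, the kernel $G(x,y)/(m(x)m(y))$ is
quasi-metric for a positive continuous function $m$. As observed in
\cite[Sec. 5]{V2}, replacing $u$, $d\sigma$, $d\mu$ by $u/m$,
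$m^{1+q}d\sigma$, $m\,d\mu$ turns \eqref{eq} into the same equation for this
kernel. Theorem \ref{main} therefore also gives \cite[Theorem 1.2]{V2}.

\end{document}
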